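\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\rho}{\varrho}
\let\le\leqslant
\let\ge\geqslant
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\FF{\mathcal F}
\def\eef{\mathbb E}
\def\rrf{\mathbb R}
\def\wwf{\mathbb W}
\def\zzf{\mathbb Z}
\def\ep{\varepsilon}
\newcommand{\ex}[1]{\langle #1\rangle}

\begin{document}

\title{APPROXIMATE REFLECTIONS AND OCONE LOCAL MARTINGALES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a continuous real-valued process starting from $0$, with a symmetric law. Brossard and Leuridan, improving on Chaumont and Vostrikova, showed that $M$ is an Ocone local martingale as soon as the reflection principle holds along a sequence of positive levels $a_n\to0$. We prove that it is enough for the principle to hold up to an error $o(a_n)$ in total variation. This rate is optimal: for every $\ep>0$, some martingale which is not Ocone satisfies the principle at every level $a$ with an error at most $\ep|a|$.

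We also treat the exact principle at an arbitrary set of positive levels, and compute how far the process must travel before it is forced to become Ocone. In particular, the principle at $0$ and at two incommensurable levels $0<a<b$ makes $M$ an Ocone local martingale after its exit from $]-\ell,\ell[$, for every $\ell>3a+4b$.
\end{abstract}

\noindent\textbf{MSC 2020:} 60G44, 60J65.\\
Keywords: Ocone martingales, reflection principle, total variation.

\section{Introduction}

Let $M=(M_t)_{t\ge0}$ be a continuous real-valued process with $M_0=0$. It is called an {\it Ocone local martingale} if it is a local martingale of the form $M_t=\beta_{\ex{M}_t}$, where $\beta$ is a Brownian motion independent of $\ex M$, on a possibly enlarged space. Ocone~\cite{O} found these processes when looking for the local martingales whose law is unchanged by integrating a predictable process with values $\pm1$. The description by a time change comes from Dubins, \'Emery and Yor~\cite{DEY}; see also~\cite{VY}.

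The simplest of these transformations are the reflections. Let $\wwf$ be the space of continuous paths $w:\rrf_+\to\rrf$ vanishing at $0$. For a stopping time $T$ on $\wwf$, the reflection $\rho_T$ changes the sign of the increments after $T$:
$$\rho_T(w)(t)=2w(t\wedge T(w))-w(t).$$
Write $T_a$ for the hitting time of $a$. The process $M$ satisfies the {\it reflection principle at level} $a$ if $\rho_{T_a}$ preserves its law. At level $0$, this means that the law is symmetric. Ocone local martingales satisfy the principle at every level, and the following converse is known.

\begin{theorem}[\cite{CV}, \cite{BL}]\label{known}
If $M$ satisfies the reflection principle at level $0$ and at positive levels $a_n$ tending to $0$, then $M$ is an Ocone local martingale. If in addition $M$ hits $a_1$ almost surely, then $\ex M_\infty=+\infty$ almost surely.
\end{theorem}

Chaumont and Vostrikova~\cite{CV} proved this with the levels $2a_n$ added to the hypothesis. Brossard and Leuridan~\cite{BL} removed these levels, and pointed out that level $0$ is needed. To our knowledge, theirs is the best result on reflections at hitting times. A parallel question, with the L\'evy transformation in place of the reflections, was reduced in~\cite{DEY} to the ergodicity of that transformation, which is the subject of the recent preprint~\cite{Ling}. We make no use of it.

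Theorem~\ref{known} requires exact identities in law, at levels which tend to $0$. We examine both requirements. To measure the failure of the reflection principle, call $Q$ the law of $M$ and define the {\it defect} of a stopping time $T$ by
$$\delta(T)=\|\rho_TQ-Q\|,$$
where $\rho_TQ$ is the image measure and $\|\cdot\|$ is the total variation norm. Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be a continuous process with $M_0=0$, such that
\begin{equation}\label{hyp}
\liminf_{a\to0+}\frac{\delta(T_a)}{a}=0.
\end{equation}
Then the following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is an Ocone local martingale;
\item[(ii)] $M$ and $-M$ have the same law;
\item[(iii)] almost surely, $M$ vanishes before time $\inf\{t\ge0:M_t>0\}$.
\end{enumerate}
When they hold and $M$ almost surely hits some given non-zero level, $\ex M_\infty=+\infty$ almost surely.
\end{theorem}

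So the hypothesis $\delta(T_{a_n})=0$ of theorem~\ref{known} can be weakened to $\delta(T_{a_n})=o(a_n)$, for an arbitrary sequence of positive levels $a_n\to0$. Note that every continuous local martingale starting from $0$ satisfies (iii).

The rate in~\eqref{hyp} cannot be improved, even for symmetric martingales. Fix $\ep\in\,]0,1]$ and set $\psi(u)=(\ep/4)\min(|u|,1)$. Take a Brownian motion $\beta$ and a random variable $V\in\{1,2\}$ with $P[V=2\,|\,\beta]=\psi(\beta_1)$, and set
$$M_t=\beta_{t\wedge1+V(t-1)^+}.$$
Since $V$ is independent of the increments of $\beta$ after time $1$, $M$ is a martingale. It is not Ocone, because $\ex M_1=1$ and $M_1$ is not independent of $\ex M_2=1+V$. Now $\rho_{T_a}$ commutes with the time change, preserves the law of $\beta$, and either fixes $\beta_1$ or turns it into $2a-\beta_1$. As $|\psi(2a-u)-\psi(u)|\le\ep|a|/2$, the laws of $(\beta,V)$ and $(\rho_{T_a}(\beta),V)$ differ by at most $\ep|a|$ in norm. Hence
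$$\delta(T_a)\le\ep|a|\quad\text{for every }a\in\rrf.$$

We turn to levels which need not approach $0$. The process is then subject to no constraint but symmetry as long as it stays near $0$, so one can only hope that it becomes Ocone later. For $\ell>0$, let $\theta_\ell=T_\ell\wedge T_{-\ell}$. We say that $M$ is {\it Ocone beyond} $\ell$ if $M_{\theta_\ell+\cdot}-M_{\theta_\ell}$ is an Ocone local martingale conditionally on any event of positive probability which is contained in $\{\theta_\ell<+\infty\}$ and depends only on the path up to $\theta_\ell$.

Given a non-empty set $A\subset\,]0,+\infty[$, set $A_0=A$ and
$$d_{n+1}=\inf A_n,\qquad A_{n+1}=\{y\pm d_{n+1}:y\in A_n\}\setminus\{0\},\qquad L(A)=\sum_{n\ge1}d_n.$$

\begin{theorem}\label{levels}
Let $A\subset\,]0,+\infty[$ be non-empty.
\begin{enumerate}
\item If $\ell>L(A)$, every continuous process starting from $0$ which satisfies the reflection principle at all levels of $A\cup\{0\}$ is Ocone beyond $\ell$. This fails for every $\ell\in\,]0,L(A)[$.
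\item $L(A)$ is finite if and only if $A$ has an accumulation point in $\rrf$ or contains two numbers $a<b$ with $a/b$ irrational. In the latter case, $L(A)\le3a+4b$.
\end{enumerate}
\end{theorem}

The setting of theorem~\ref{known} is the case $L(A)=0$. At the other extreme, three reflections suffice to make the process Ocone after it leaves a bounded interval. We do not claim that the estimate $3a+4b$ is optimal, and we do not consider distances weaker than total variation.

The proofs are organised as follows. Section~\ref{stability} gives quantitative forms of the stability properties of~\cite{BL}. In section~\ref{two levels}, we show that two levels $x<y$ produce reflections along a regular grid of mesh $y-x$, the defect being multiplied by a factor proportional to $y/x$. This rests on a doubling estimate, proved in section~\ref{doubling}. In section~\ref{separation}, we combine two levels $a\ll b$ to get a pair to which this applies and whose mesh does not shrink with $a$ and $b$. Theorems~\ref{main} and~\ref{levels} are proved in sections~\ref{proof main} and~\ref{proof levels}.

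Two ideas are borrowed. That the levels $0,g,2g$ govern all the successive steps of size $g$ is the basis of~\cite{CV}. That a product of two reflections acts on the signs of suitable steps as addition of $1$ in base $2$ is lemma~7 of~\cite{BL}.

Throughout, $X$ is the coordinate process on $\wwf$, and stopping times refer to its uncompleted natural filtration $\FF^0$. They may be infinite, and time intervals are always intersected with $\rrf_+$. We write $\|\mu\|_E$ for the total variation of a signed measure $\mu$ on an event $E$.

\section{Stability properties}\label{stability}

We use the following consequences of Galmarino's test (\cite{BL}, corollary~1 and lemmas~3 and~4). For stopping times $S$ and $T$:
\begin{itemize}
\item $\rho_T$ is an involution which leaves invariant $T$ and every event of $\FF^0_T$;
\item $S\circ\rho_T$ is a stopping time, and $\rho_{S\circ\rho_T}$ coincides with $\rho_S$ on $\{S\le T\}$ and with $\rho_T\circ\rho_S\circ\rho_T$ on $\{S>T\}$.
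\end{itemize}

\begin{lemma}\label{selection}
Let $T$ be a stopping time and $(S_n)$ a finite or infinite sequence of stopping times. If $Q$-almost surely $T$ is infinite or equal to one of the $S_n$, then $\delta(T)\le\sum_n\delta(S_n)$.
\end{lemma}

\begin{proof}
Let $E_n$ be the event that $T$ is finite and $n$ is the first index such that $T=S_n$. It belongs to $\FF^0_T$, and $\rho_T=\rho_{S_n}$ on it. So $E_n$ is invariant by both involutions, and $\|\rho_TQ-Q\|_{E_n}=\|\rho_{S_n}Q-Q\|_{E_n}$. The measure $\rho_TQ-Q$ vanishes on $\{T=+\infty\}$, and on the remaining event, which is negligible and invariant by $\rho_T$.
\end{proof}

\begin{lemma}\label{composition}
For all stopping times $S$ and $T$, $\delta(S\circ\rho_T)\le\delta(S)+2\delta(T)$.
\end{lemma}

\begin{proof}
The events $\{S\le T\}$ and $\{S>T\}$ are invariant by $\rho_S$ and $\rho_T$. The first contributes $\|\rho_SQ-Q\|_{\{S\le T\}}$ to the defect. By the triangle inequality, the second contributes at most $\|\rho_SQ-Q\|_{\{S>T\}}+2\delta(T)$.
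\end{proof}

For a stopping time $\sigma$ and an $\FF^0_\sigma$-measurable real random variable $x$, define the stopping times
$$\sigma[x]=\inf\{t\ge\sigma:X_t-X_\sigma=x\},\qquad\sigma\ex x=\sigma[x]\wedge\sigma[-x].$$
Note that $\sigma[-x]=\sigma[x]\circ\rho_\sigma$. A {\it distance at time} $\sigma$ is a non-negative $\FF^0_\sigma$-measurable random variable. Its values on $\{\sigma=+\infty\}$ play no role, and relations between distances are only required on $\{\sigma<+\infty\}$. For a set $F$ of distances, let
$$\Delta(\sigma;F)=\sup\big\{\delta(\sigma),\ \delta(\sigma[x]),\ \delta(\sigma[-x]):x\in F\big\}.$$
We omit the braces when the elements of $F$ are listed. The next lemma carries distances from one time to a later one.

\begin{lemma}\label{transport}
Let $\sigma\le\sigma'$ be stopping times and $y$ a distance at time $\sigma$. Assume that $\sigma'\le\sigma\ex y$ on $\{\sigma'<+\infty\}$, and set $z=|X_{\sigma'}-X_\sigma|$ there. Then
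$$\Delta(\sigma';y-z,y+z)\le4\Delta(\sigma;y)+4\delta(\sigma').$$
\end{lemma}

\begin{proof}
On $\{\sigma'<+\infty\}$, let $\zeta=X_{\sigma'}-X_\sigma$. Then
$$\sigma[\pm y]=\sigma'[\pm y-\zeta],\qquad\sigma[\pm y]\circ\rho_{\sigma'}=\sigma'[\mp y+\zeta].$$
So each of the four times $\sigma'[\pm y\pm z]$ is everywhere infinite or equal to one of the four times on the left-hand sides. Apply lemmas~\ref{selection} and~\ref{composition}.
\end{proof}

Let $F$ and $F'$ be sets of distances at time $\sigma$. We write $F\xrightarrow{d}F'$, and speak of a {\it move of length} $d$, if $d\in F$ and every element of $F'$ is of the form $y+d$ or $y-d$, with $y\in F$ and $y\ge d$. The choices $y=d$ and $d=0$ are allowed.

\begin{corollary}\label{move}
If $F\xrightarrow{d}F'$, then $\Delta(\sigma\ex d;F')\le12\,\Delta(\sigma;F)$.
\end{corollary}

\begin{proof}
Lemma~\ref{selection} gives $\delta(\sigma\ex d)\le2\Delta(\sigma;F)$. Use lemma~\ref{transport} with $\sigma'=\sigma\ex d$.
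\end{proof}

To pass to the limit, we use {\it test functions}: measurable maps $\phi:\wwf\to[-1,1]$ such that $|\phi(w)-\phi(w')|\le\sup_t|w(t)-w'(t)|$. Their integrals determine a probability on $\wwf$. By the definition of reflections, if $S\le S'$ and the oscillation of $w$ on $[S(w),S'(w)]$ is at most $\eta$, then
\begin{equation}\label{osc}
|\phi(\rho_S(w))-\phi(\rho_{S'}(w))|\le2\eta.
\end{equation}

Our last lemma is Ocone's criterion (theorem~A of~\cite{O}). We include a short derivation, in which $X$ is not assumed to be a local martingale.

\begin{lemma}\label{fixed times}
If $\delta(r)=0$ for every constant time $r\ge0$, then $X$ is an Ocone local martingale under $Q$.
\end{lemma}

\begin{proof}
Let $S$ be a stopping time and $S_n=2^{-n}\lceil2^nS\rceil$. Then $\delta(S_n)=0$ by lemma~\ref{selection}, and $\rho_{S_n}(w)\to\rho_S(w)$ uniformly for every $w$, so $\delta(S)=0$. Thus the reflection principle holds at every level, and theorem~\ref{known} applies.
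\end{proof}

\section{From two levels to a regular grid}\label{two levels}

The aim of this section is the following result.

\begin{proposition}\label{grid}
Let $\sigma$ be a stopping time, $K$ a constant, and $x,y$ distances at time $\sigma$ such that $0<x<y\le Kx$. Set $g=y-x$. There is a stopping time $\sigma_0\ge\sigma$, with $|X-X_\sigma|\le4y$ on $[\sigma,\sigma_0]$, such that the times defined by $\sigma_{n+1}=\sigma_n\ex g$ satisfy
$$\delta(\sigma_n)\le12^{n+5}K\,\Delta(\sigma;x,y)\quad\text{for every }n\ge0.$$
\end{proposition}

What matters is that the bound is linear in $K$. We first enlarge $x$ by steps of doubling size. Set
\begin{equation}\label{tau}
\tau_0=\sigma,\qquad\tau_{i+1}=\tau_i\ex{2^ix}.
\end{equation}
For $\sigma=0$ and $x=1$, these are the steps of the second counterexample in~\cite{CV}. Observe that
\begin{equation}\label{range}
|X-X_\sigma|\le(2^k-1)x\quad\text{on }[\sigma,\tau_k].
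\end{equation}
Applying corollary~\ref{move} $k$ times would multiply the defects by $12^k$. The key estimate, whose proof is postponed to section~\ref{doubling}, brings this down to the order $2^k$.

\begin{proposition}\label{key}
Let $0<x\le y$ be distances at time $\sigma$. For every integer $k\ge0$,
$$\Delta\big(\tau_k;\,2^kx,\ y+(2^k-1)x\big)\le11\cdot2^k\,\Delta(\sigma;x,y).$$
\end{proposition}

\begin{proof}[Proof of proposition~\ref{grid}]
Let $k\ge0$ be the least integer such that $2^{k+1}x\ge g$, and set $u=2^kx$. Either $u=x$ or $u<g$, so $u<y$ and $2^k\le K$. The index $k$ is $\FF^0_\sigma$-measurable, so $\tau_k$ is a stopping time. Summing over the possible values of $k$ by lemma~\ref{selection}, we get from proposition~\ref{key}
$$\Delta(\tau_k;u,u+g)\le22K\,\Delta(\sigma;x,y).$$
Since $g\le2u$, we can perform the three moves
\begin{equation}\label{three}
\{u,u+g\}\xrightarrow{u}\{g,2u,2u+g\}\xrightarrow{g}\{2u-g,2u,2u+g\}\xrightarrow{2u-g}\{g,2g,4u-2g\}.
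\end{equation}
Let $\sigma_0=\tau_k\ex u\ex g\ex{2u-g}$ be the time at which they end. By~\eqref{range}, $|X-X_\sigma|\le u+3u\le4y$ on $[\sigma,\sigma_0]$. From then on, the move $\{g,2g\}\xrightarrow{g}\{g,2g\}$ can be repeated indefinitely. Corollary~\ref{move} yields $\Delta(\sigma_n;g,2g)\le12^{n+3}\cdot22K\,\Delta(\sigma;x,y)$.
\end{proof}

\section{Proof of proposition~\ref{key}}\label{doubling}

Fix $k$, and set $\ep=\Delta(\sigma;x,y)$ and $E=\{\tau_k<+\infty\}$. The reflections $\rho_{\tau_i}$ preserve $x$, $y$ and all the times $\tau_j$, so they commute.

Let $N=\sum_{i<k}e_i2^i$, with digits $e_i\in\{0,1\}$. Call $C_N$ the set of paths in $E$ such that, for each $i<k$, the increment $X_{\tau_{i+1}}-X_{\tau_i}$ is positive if $e_i=1$ and negative if $e_i=0$. These $2^k$ events form a partition of $E$. Let $\pi_N$ be the product of the maps $\rho_{\tau_i}\circ\rho_{\tau_{i+1}}$ over the indices $i$ such that $e_i=1$. This involution changes the sign of the increments on the corresponding intervals $[\tau_i,\tau_{i+1}]$, and maps $C_N$ onto $C_0$. Denote by $\mu_N$ the image by $\pi_N$ of the restriction of $Q$ to $C_N$.

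The point is that all these measures are close, with a bound which does not depend on $k$.

\begin{lemma}\label{odometer}
For all $N,N'\in\{0,\ldots,2^k-1\}$, $\|\mu_N-\mu_{N'}\|\le2\ep$.
\end{lemma}

\begin{proof}
Let $\gamma=\rho_\sigma\circ\rho_{\sigma[x]}$. This bijection changes the sign of the increments on $[\sigma,\sigma[x]]$, and $\|\gamma Q-Q\|\le2\ep$.

Take $N\ge1$, and let $m$ be the least index such that $e_m=1$. On $C_N$, for $i\le m$, one has $X_{\tau_i}-X_\sigma=-(2^i-1)x$, hence $X-X_\sigma<x$ on $[\tau_i,\tau_{i+1}[$. Since $X_{\tau_{m+1}}-X_\sigma=x$, we get $\sigma[x]=\tau_{m+1}$ on $C_N$.

The digits of $N$ and $N-1$ differ exactly in positions $0,\ldots,m$. Therefore $\gamma=\pi_{N-1}\circ\pi_N$ on $C_N$, and $\gamma(C_N)=C_{N-1}$. So the restrictions of $\gamma Q$ and $Q$ to $C_{N-1}$ are $\pi_{N-1}\mu_N$ and $\pi_{N-1}\mu_{N-1}$. As the events $C_{N-1}$ are disjoint,
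$$\sum_{N=1}^{2^k-1}\|\mu_N-\mu_{N-1}\|=\sum_{N=1}^{2^k-1}\|\gamma Q-Q\|_{C_{N-1}}\le2\ep.$$
The triangle inequality concludes.
\end{proof}

We first bound the defect of $\tau_k$. On $C_N$, the map $\rho_\sigma\circ\rho_{\tau_k}$ equals $\pi_{N'}\circ\pi_N$ with $N'=2^k-1-N$. Hence
$$\|\rho_\sigma\rho_{\tau_k}Q-Q\|_E=\sum_N\|\mu_N-\mu_{2^k-1-N}\|\le2^{k+1}\ep.$$
The event $E$ is invariant by $\rho_\sigma$, and $\rho_{\tau_k}$ is the identity outside $E$. Thus
$$\delta(\tau_k)=\|\rho_\sigma\rho_{\tau_k}Q-\rho_\sigma Q\|_E\le2^{k+1}\ep+\ep\le3\cdot2^k\ep.$$

Next, let $U=\tau_k[y+(2^k-1)x]$. On $C_0$, one has $X-X_\sigma<x\le y$ on $[\sigma,\tau_k]$ and $X_{\tau_k}-X_\sigma=-(2^k-1)x$, so $U=\sigma[y]$. The reflection $\rho_U$ leaves every $C_N$ invariant, whence $\|\rho_U\mu_0-\mu_0\|\le\delta(\sigma[y])\le\ep$. Moreover $\pi_N$ does not affect the increments after $\tau_k$, so it preserves $U$ and commutes with $\rho_U$ on $E$. By lemma~\ref{odometer},
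$$\delta(U)=\sum_N\|\rho_U\mu_N-\mu_N\|\le\sum_N\big(\ep+2\|\mu_N-\mu_0\|\big)\le5\cdot2^k\ep.$$
Lemma~\ref{composition} then bounds the defect of $\tau_k[-y-(2^k-1)x]=U\circ\rho_{\tau_k}$ by $11\cdot2^k\ep$. The same argument with $y$ replaced by $x$ handles $\tau_k[\pm2^kx]$, and proposition~\ref{key} is proved.

\section{Reflections at two levels of different sizes}\label{separation}

Proposition~\ref{grid} could be applied directly to two small levels, but its mesh would be small too, and the factor $12^n$ would ruin the estimate. We need a pair whose difference has a prescribed order $h$, and whose smaller element is not too small.

\begin{proposition}\label{pair}
Assume that $\delta(0)=0$. Let $0<8a\le b\le h/32$ and
$$\ep=\delta(T_b)+\frac ha\,\delta(T_a).$$
There exist a stopping time $\sigma$, with $|X|\le6h$ on $[0,\sigma]$, and distances $x,y$ at time $\sigma$ such that
$$x\ge b/8,\qquad y-x\ge h/8,\qquad y\le8h,\qquad\Delta(\sigma;x,y)\le C\ep,$$
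where $C$ is an absolute constant.
\end{proposition}

The idea is to compare the doubling steps issued from $a$ with the same steps computed on a path reflected once at the scale $b$. A congruence keeps the two sequences apart by a distance of order at least $b$.

\begin{proof}
The absolute constant $C$ may change from line to line. Define $(\tau_i)$ by~\eqref{tau}, starting from time $0$ with the distance $a$. Then $|X|<2^ia$ on $[0,\tau_i]$. Choose $s=2^ja$ and $p=2^ka$, with $j,k$ integers, such that
$$s\le b<2s,\qquad p\le h<2p.$$
Then $j\ge3$ and $p\ge32s$. Lemma~\ref{composition} gives $\Delta(0;a)=\delta(T_a)$, so by proposition~\ref{key},
\begin{equation}\label{cheap}
\Delta(\tau_i;2^ia)\le C\ep\quad\text{for }i\le k+2.
\end{equation}

\medskip\noindent{\it Step 1: a reflection at the scale $b$.}
The map $\kappa=\rho_{\tau_{j-3}}\circ\rho_{\tau_{j-2}}$ preserves the times $\tau_i$ and reverses one step, of size $s/8$. On $\{\tau_j<+\infty\}$, set $c=X_{\tau_j}$ and $c'=c\circ\kappa$. Then $|c|<s$, $|c'|<s$, $|c-c'|=s/4$, and
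$$T_b=\tau_j[b-c],\qquad T_b\circ\kappa=\tau_j[b-c'].$$
The numbers $2(b-c)$ and $2(b-c')$ differ by $s/2$, so one of them at least lies at distance $s/4$ or more from $s\zzf$. Set $v=b-c$ if the first one does, and $v=b-c'$ otherwise. Then $v$ is a distance at time $\tau_j$, and
\begin{equation}\label{offset}
0<v<3s,\qquad\operatorname{dist}(2v,s\zzf)\ge s/4.
\end{equation}
Let $R=\tau_j\ex v$, so that $|X|<4s$ on $[0,R]$. Lemmas~\ref{selection} and~\ref{composition} and~\eqref{cheap} bound by $C\ep$, in turn, the defects of $T_b\circ\kappa$, $\tau_j[v]$, $\tau_j[-v]$, $R$ and
$$S=\tau_k\circ\rho_R.$$

\medskip\noindent{\it Step 2: the position at time $S$.}
Fix a path $w$ and set $w'=\rho_R(w)$, so that $S(w)=\tau_k(w')$. Times without an argument are evaluated at $w$. From $w(t)=2w(t\wedge R)-w'(t)$ we get
\begin{equation}\label{bounded}
|w|<8s+p<2p\quad\text{on }[0,S].
\end{equation}
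Assume now that $S<+\infty$. The path $w'$ moves by $p/4\ge8s$ between $\tau_{k-2}(w')$ and $\tau_{k-1}(w')$, whereas $|w'|<4s$ on $[0,R]$. Hence $R<\tau_{k-1}(w')$, and $w$, like $w'$, moves by $p/2$ between $\tau_{k-1}(w')$ and $S$. Since $|w|<p/4$ on $[0,\tau_{k-2}]$, this forces $S>\tau_{k-2}$. Also $S<\tau_{k+3}$, because a step of size $4p$ is incompatible with~\eqref{bounded}.

So $\tau_i\le S<\tau_{i+1}$ for a unique $i\in\{k-2,\ldots,k+2\}$, and $i\ge j$. Set
$$q=2^ia\in[p/4,4p],\qquad z=|w(S)-w(\tau_i)|<q.$$
The paths $w$ and $w'$ agree on $[0,\tau_j]$, and all the later steps are multiples of $s$. Thus $w(\tau_i)$ and $w'(S)$ belong to $c+s\zzf$. As $w(R)=c\pm v$,
$$w(S)-w(\tau_i)=2(c\pm v)-w'(S)-w(\tau_i)\in\pm2v+s\zzf.$$
Since $q\in s\zzf$, it follows from~\eqref{offset} that
\begin{equation}\label{apart}
s/4\le z\le q-s/4.
\end{equation}

The variables $q$ and $z$ are distances at time $S$. For each of the five values of $i$, apply lemma~\ref{transport} to the time $\tau_i$, the distance $2^ia$, and the stopping time equal to $S$ on $\{\tau_i\le S<\tau_{i+1}\}$ and to $+\infty$ elsewhere. With~\eqref{cheap} and lemma~\ref{selection}, this gives
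$$\Delta(S;q-z,q+z)\le C\ep.$$

\medskip\noindent{\it Step 3: the choice of the pair.}
The move $\{q-z,q+z\}\xrightarrow{q-z}\{2z,2q\}$ shows that $\Delta(S\ex{q-z};2z,2q)\le C\ep$ as well. Set $\sigma=+\infty$ if $S=+\infty$, and otherwise
$$(\sigma,x,y)=\left\{\begin{array}{ll}(S,\ q-z,\ q+z)&\text{if }z\ge q/2,\\(S\ex{q-z},\ 2z,\ 2q)&\text{if }z<q/2.\end{array}\right.$$
By lemma~\ref{selection}, $\Delta(\sigma;x,y)\le C\ep$. In both cases, $x\ge s/4\ge b/8$ by~\eqref{apart}, $y-x\ge q\ge h/8$, and $y\le2q\le8h$. Finally, \eqref{bounded} gives $|X|\le6p\le6h$ on $[0,\sigma]$.
\end{proof}

\section{Proof of the main theorem}\label{proof main}

\begin{proof}[Proof of theorem~\ref{main}]
Let $T_{0+}=\inf\{t\ge0:X_t>0\}$, and let $a_n\to0$ be positive levels such that $\delta(T_{a_n})/a_n\to0$.

If $X$ is a local martingale, then $X_{\cdot\wedge T_{0+}}$ is a non-positive continuous local martingale starting from $0$, so it vanishes. Thus (i) implies (iii). Under (iii), since $T_{a_n}\to T_{0+}$, one has $\rho_{T_{a_n}}(w)\to-w$ uniformly for $Q$-almost every $w$. As $\delta(T_{a_n})\to0$, (ii) follows.

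Assume (ii). Fix $r\ge0$, a test function $\phi$, a real $h>0$ and an integer $m\ge1$. For $0<8a\le b\le h/32$, take $\sigma,x,y$ from proposition~\ref{pair}, and apply proposition~\ref{grid} with $K=64h/b$. We obtain times $\sigma_0\le\cdots\le\sigma_m$, with $|X|\le38h$ on $[0,\sigma_0]$, whose mesh $g$ lies in $[h/8,8h]$. Let $S$ be the first of them which is at least $r$, with $S=+\infty$ if there is none. This is a stopping time, and by lemma~\ref{selection},
$$\delta(S)\le C_m\,\frac hb\Big(\delta(T_b)+\frac ha\,\delta(T_a)\Big),$$
where $C_m$ depends on $m$ only.

If $\sigma_m\ge r$, the interval $[r,S]$ is contained in $[0,\sigma_0]$ or in some $[\sigma_{n-1},\sigma_n]$, so the oscillation of $X$ on it is at most $76h$. If $\sigma_m<r$, one of the intervals $[\sigma_{n-1},\sigma_n]$ has length at most $r/m$, so the path belongs to
$$G_m=\big\{w:|w(t)-w(t')|\ge h/8\text{ for some }t,t'\in[0,r]\text{ with }|t-t'|\le r/m\big\}.$$
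This event does not depend on $a$ and $b$, and $Q(G_m)\to0$ as $m\to+\infty$ by uniform continuity. By~\eqref{osc},
$$\big|\eef_Q[\phi\circ\rho_r]-\eef_Q[\phi]\big|\le152h+2Q(G_m)+C_m\Big(h\,\frac{\delta(T_b)}b+\frac{h^2}b\,\frac{\delta(T_a)}a\Big).$$
We now take four limits in this order: $a\to0$ along $(a_n)$, $b\to0$ along $(a_n)$, $m\to+\infty$, and $h\to0$. The left-hand side must be $0$. Hence $\delta(r)=0$ for every $r$, and lemma~\ref{fixed times} gives (i).

Once $M$ is Ocone, it satisfies the reflection principle at every level, so the last assertion follows from symmetry and theorem~\ref{known}.
\end{proof}

Chaumont and Vostrikova asked whether the Brownian events invariant by all the $\rho_{T_{a_n}}$ are trivial, and their theorem~2 together with~\cite{BL} shows that they are. Here is a quantitative form of this fact.

\begin{corollary}
Let $W$ be the Wiener measure. If $f\in L^1(W)$ is not almost surely constant, then
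$$\liminf_{a\to0+}\frac1a\,\|f\circ\rho_{T_a}-f\|_{L^1(W)}>0.$$
\end{corollary}

\begin{proof}
Let $Q$ be the probability whose density with respect to $W$ is proportional to $3+\arctan f$. It satisfies (iii), and $\delta(T_a)\le\|f\circ\rho_{T_a}-f\|_{L^1(W)}$. If the lower limit were $0$, $X$ would be a local martingale under $Q$, with $\ex X_t=t$. L\'evy's theorem would give $Q=W$, and $f$ would be constant.
\end{proof}

The order $a$ is attained by $f=|X_1|$, for which $|f\circ\rho_{T_a}-f|\le2a$.

\section{Proof of theorem~\ref{levels}}\label{proof levels}

By lemma~\ref{composition}, the reflection principle at the levels of $A\cup\{0\}$ means that $\Delta(0;A)=0$. In this section, all moves have constant lengths. Say that a pair of numbers $0<x<y$ is {\it reached within} $\lambda$ if a finite, possibly empty, sequence of moves of total length at most $\lambda$ leads from $A$ to a set containing $x$ and $y$.

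\begin{lemma}\label{criterion}
Let $\ell>0$. Suppose that for every $\eta>0$, some pair $x<y$ with $y-x<\eta$ is reached within some $\lambda<\ell-4y$. If $\Delta(0;A)=0$, then $M$ is Ocone beyond $\ell$.
\end{lemma}

\begin{proof}
Given $\eta$, corollary~\ref{move} provides a stopping time $\sigma$ such that $\Delta(\sigma;x,y)=0$ and $|X|\le\lambda$ on $[0,\sigma]$. The times $\sigma_n$ of proposition~\ref{grid} have defect $0$, and they tend to $+\infty$ by continuity of the paths. Moreover $\sigma_0\le\theta_\ell$, since $|X|\le\lambda+4y<\ell$ on $[0,\sigma_0]$.

Fix $r\ge0$ and let $S=\theta_\ell+r$. The first $\sigma_n$ which is at least $S$ (or $+\infty$ if $S=+\infty$) is a stopping time $S'$, and $\delta(S')=0$ by lemma~\ref{selection}. The oscillation of $X$ on $[S,S']$ is at most $2\eta$. Letting $\eta\to0$ in~\eqref{osc} gives $\delta(S)=0$.

Let $E\in\FF^0_{\theta_\ell}$ be a subset of $\{\theta_\ell<+\infty\}$ of positive probability. It is invariant by $\rho_S$, so $\rho_S$ preserves $Q[\,\cdot\,|E]$. But $\rho_S$ acts on $X_{\theta_\ell+\cdot}-X_{\theta_\ell}$ as $\rho_r$. Lemma~\ref{fixed times} concludes.
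\end{proof}

\begin{proof}[Proof of the first point]
Let $\ell>L(A)$. Suppose first that $d_{n+1}\in A_n$ for every $n$. Then $A_n\xrightarrow{d_{n+1}}A_{n+1}$ for every $n$, and the $d_n$ are positive and tend to $0$. So $d_{n+1}<d_n$ for infinitely many $n$. For these $n$, the pair $d_{n+1}<2d_n$ is contained in $A_n$, hence reached within $L(A)$, and lemma~\ref{criterion} applies.

Otherwise, let $n$ be the first index such that $d_{n+1}\notin A_n$. For every $\eta>0$, the set $A_n$ contains three numbers $u<u'<u''<d_{n+1}+\eta$. After a move of length $u$, the pair $u'-u<u''-u<\eta$ is reached within $L(A)+\eta$. Lemma~\ref{criterion} applies again.

Now let $0<\ell<L(A)$. Set $t_n=d_1+\cdots+d_n$ and choose $N$ such that $t_N>\ell$. Take independent symmetric signs $\xi_1,\ldots,\xi_N$. Let $M$ have slope $\xi_n$ on $[t_{n-1},t_n]$ for $1\le n\le N$, and be constant after $t_N$. Clearly $\delta(t_n)=0$ for $0\le n\le N$.

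Fix $a\in A$. We claim that $a-M_{t_n}\in A_n$ on $\{T_a>t_n\}$, for $n\le N$. This holds for $n=0$. If it holds for some $n<N$ and $T_a>t_n$, then $a-M_{t_n}\ge d_{n+1}$, so $T_a\ge t_{n+1}$. When this last inequality is strict, $a-M_{t_{n+1}}=a-M_{t_n}\pm d_{n+1}$ is non-zero, hence belongs to $A_{n+1}$.

This induction also shows that $T_a\in\{t_1,\ldots,t_N,+\infty\}$ almost surely, so $\delta(T_a)=0$ by lemma~\ref{selection}. However, on the event $\{\theta_\ell=\ell\}$, which has positive probability, the process after $\theta_\ell$ is non-constant and has finite variation. It is not a local martingale.
\end{proof}

\begin{proof}[Proof of the second point]
By the first point, $L(A)\le\ell$ whenever $\ell$ satisfies the assumption of lemma~\ref{criterion} on pairs. If $A$ has an accumulation point $c$, it contains pairs with arbitrarily small difference near $c$, reached within $0$. Hence $L(A)\le4c$.

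Assume that $A$ contains $a<b$ with $a/b$ irrational. We run a variant of Euclid's algorithm. Given $0<x<y$ with irrational ratio, set $y'=g=y-x$ and define $x'$ as follows.
\begin{itemize}
\item If $g>2x$, use the move $\{x,y\}\xrightarrow{x}\{2x,g\}$, which is the doubling map of~\cite{BL}, and set $x'=2x$. Its length is $x=7x-3x'$.
\item If $g<2x$, perform the moves~\eqref{three} with $u=x$. They have total length $3x$ and lead to $\{g,2g,4x-2g\}$. Write $4x-2g=ng+x'$, with $n\ge0$ an integer and $0<x'<g$. Then $n$ moves of length $g$ lead to $\{g,2g,x'\}$. The total length is $3x+ng=7x-2g-x'\le7x-3x'$.
\end{itemize}
In both cases $0<x'<y'$, the ratio $x'/y'$ is irrational, and the length used is at most
$$7x-3x'=(3x+4y)-(3x'+4y').$$
Starting from $(a,b)$ and iterating, we get pairs $x_i<y_i$, all reached within $3a+4b$. Since $y_{i+1}=y_i-x_i$, the sequence $(x_i)$ tends to $0$. The first case doubles $x_i$, so the second case occurs infinitely often, and then $y_i<3x_i$. Thus $y_i\to0$. Lemma~\ref{criterion} applies to every $\ell>3a+4b$, and $L(A)\le3a+4b$.

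Conversely, assume that $A$ has no accumulation point in $\rrf$, that its elements are pairwise commensurable, and that $L(A)<+\infty$. By induction, every bounded subset of $A_n$ is finite, so $d_{n+1}\in A_n$. Hence $d_{n+1}$ is positive and equal to $a\pm d_1\pm\cdots\pm d_n$ for some $a\in A$, and necessarily $a\le L(A)$. The finite set $A\,\cap\,]0,L(A)]$ is contained in $c\zzf$ for some $c>0$. By induction, every $d_n$ is a positive multiple of $c$, which contradicts the finiteness of $L(A)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BL} J.~Brossard and C.~Leuridan, Characterising Ocone local martingales with reflections, arXiv:1208.0111 (2012).

\bibitem{CV} L.~Chaumont and L.~Vostrikova, Reflection principle and Ocone martingales, {\it Stochastic Process. Appl.} 119 (2009), 3816--3833; arXiv:0807.3816.

\bibitem{DEY} L.~Dubins, M.~\'Emery and M.~Yor, On the L\'evy transformation of Brownian motions and continuous martingales, {\it S\'eminaire de Probabilit\'es XXVII}, Lecture Notes in Math. 1557, Springer (1993), 122--132.

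\bibitem{Ling} Z.~Ling, The Brownian L\'evy transformation is exact, arXiv:2611.34609 (2026).

\bibitem{O} D.~Ocone, A symmetry characterization of conditionally independent increment martingales, {\it Barcelona Seminar on Stochastic Analysis}, Progr. Probab. 32, Birkh\"auser (1993), 147--167.

\bibitem{VY} L.~Vostrikova and M.~Yor, Some invariance properties (of the laws) of Ocone's martingales, {\it S\'eminaire de Probabilit\'es XXXIV}, Springer (2000), 417--431.

\end{thebibliography}

\end{document}
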